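# A short proof that Neumann domains have discrete spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band, Cox and Egger proved that the Neumann Laplacian on a Neumann domain of a Morse function $f$ has discrete spectrum, and that $f$ lies in its operator domain. Their main difficulty is that the boundary may have cusps and cracks. We give a short proof of both statements that never examines the shape of a cusp. Invariance under the gradient flow gives Green's identity for $f$ with no boundary term. Testing this identity with $u^2\Delta f$ shows that mass cannot concentrate at an extremum. All other points are handled by Rellich's theorem on a square.

## 1. The theorem

Let $M$ be a closed smooth Riemannian surface, let $\Delta=-\operatorname{div}\nabla$, and let $f\in C^\infty(M)$ be a Morse function. Write $\varphi_t$ for the flow of $-\nabla f$. For a critical point $c$, let $W^s(c)$ and $W^u(c)$ be the sets of points $x$ with $\varphi_t(x)\to c$ as $t\to+\infty$ and $t\to-\infty$, respectively. Minima, maxima and extrema are always meant locally.

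A *Neumann domain* is a connected component $\Omega$ of $W^s(p)\cap W^u(q)$, where $p$ is a minimum and $q$ is a maximum. It is an open set (see §2).

Let $H^1(\Omega)=W^{1,2}(\Omega)$ be the space of $L^2$ functions on $\Omega$ whose weak gradient is in $L^2$. Its elements need not extend to $M$, and they may jump across a crack. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm. Functions are real-valued; the complex case follows by taking real and imaginary parts.

The *Neumann Laplacian* $\Delta^N_\Omega$ is the operator associated with the form $\int_\Omega|\nabla u|^2$ on $H^1(\Omega)$. Thus $\psi\in H^1(\Omega)$ belongs to $\mathcal D(\Delta^N_\Omega)$, with $\Delta^N_\Omega\psi=h\in L^2(\Omega)$, exactly when

$$
\int_\Omega\langle\nabla\psi,\nabla v\rangle=\int_\Omega hv\qquad\text{for all }v\in H^1(\Omega).
$$

**Theorem** (Band–Cox–Egger [BCE, Theorems 1.2 and 1.3]). *Let $\Omega$ be any Neumann domain of a Morse function $f$.*

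**(a)** *We have $f|_\Omega\in\mathcal D(\Delta^N_\Omega)$ and $\Delta^N_\Omega(f|_\Omega)=(\Delta f)|_\Omega$. In particular, if $\Delta f=\lambda f$, then $f|_\Omega$ is an eigenfunction of $\Delta^N_\Omega$ with eigenvalue $\lambda$.*

**(b)** *The embedding $H^1(\Omega)\to L^2(\Omega)$ is compact. The operator $\Delta^N_\Omega$ is non-negative and self-adjoint, and its spectrum is purely discrete.*

There is no Morse–Smale assumption. Cusps, cracks, saddle connections and functions without saddles are all allowed.

### Previous work

Neumann domains were introduced by Zelditch [Z] and by McDonald and Fulling [MF]. Band and Fajman [BF] described their topology. Band, Egger and Taylor [BET] proved discreteness for certain explicit Neumann domains on the torus, whose boundaries are of class $C$ (locally graphs of continuous functions).

The only earlier proof of the general theorem that I know is that of [BCE]. For (b), it has four steps:

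1. Hartman's $C^1$ linearization theorem brings each cusp to the form $c_1x^\alpha<y<c_2x^\alpha$.
2. An extension operator of Maz'ya and Poborchi passes to a larger cusp of class $C$.
3. The compact embedding theorem for domains of class $C$ is applied there.
4. Cracked domains are cut along an auxiliary curve, after a proof that their boundary curves are $C^1$ up to the endpoints.

For (a), it also needs a density theorem at cusps, a splitting lemma for normal derivatives in $H^{-1/2}$, a description of $\mathcal D(\Delta^N_\Omega)$, and trace and length estimates on truncated domains.

### What is new

The contribution is the proof, which uses none of those tools, nor the structure theorem of [BF]. We prove (a) first, by a change of variables. The same identity then gives the inequality

$$
\|u\,\Delta f\|^2\le C\,\|u\,\nabla f\|\,\|u\|_{H^1(\Omega)} .
$$

At an extremum $\nabla f$ vanishes and $\Delta f$ does not, so this inequality replaces the whole analysis of cusps. Cracked domains need no separate treatment. The argument also extends (a) to arbitrary flow-invariant open sets in any dimension (§4).

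The underlying techniques are classical. Lemma 1 is an instance of Liouville's transport theorem. Integrating $\operatorname{div}(u^2X)$ for a vector field $X$ is a standard route to Hardy inequalities, and [BCE] use it for their trace estimate. Adams and Fournier [AF] used flows to prove compact embeddings on unbounded domains. Menz and Schlichting [MS] integrate by parts on basins of gradient flows in proving Poincaré inequalities.

## 2. Textbook facts used

**Analysis.** We use three facts.

- For every open set $\Omega$, the space $C^\infty(\Omega)\cap H^1(\Omega)$ is dense in $H^1(\Omega)$ [MeSe]. No smoothness up to the boundary is asserted. In [BCE] this is the definition of $W^{1,2}(\Omega)$.
- For an open square $S\subset\mathbb R^2$, the embedding $H^1(S)\to L^2(S)$ is compact (Rellich).
- A densely defined, closed, non-negative form defines a non-negative self-adjoint operator. Its spectrum is purely discrete if the form domain embeds compactly [RS, Theorems VIII.15 and XIII.64].

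Our form is closed because $H^1(\Omega)$ is complete. So in (b) only the compactness of the embedding needs proof.

**Morse theory** [BH, Chapter 3 and Theorem 4.2]. The function $f$ has finitely many critical points, and every orbit of $\varphi_t$ converges to a critical point in each time direction. The sets $W^s(c)$ and $W^u(c)$ are smoothly embedded open discs, tangent at $c$ to the positive and negative spectral subspaces of the Hessian. On a surface this means:

- At a minimum $p$, the set $W^s(p)$ is open and $W^u(p)=\{p\}$. At a maximum the roles are reversed.
- At a saddle $r$, the sets $W^s(r)$ and $W^u(r)$ are embedded curves crossing transversally at $r$. Each consists of $r$ and two other orbits.

In particular, Neumann domains are open and pairwise disjoint. Each is invariant under the flow, since $W^s(p)\cap W^u(q)$ is invariant and orbits are connected.

## 3. The proof

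### Step 1. Green's identity from the flow

**Lemma 1.** *If $v\in C^\infty(\Omega)$ and $v,|\nabla v|\in L^1(\Omega)$, then*

$$
\int_\Omega v\,\Delta f=\int_\Omega\langle\nabla f,\nabla v\rangle. \tag{1}
$$

*Proof.* Let $J_t>0$ be the Jacobian of $\varphi_t$ with respect to area, and put $T_tw=(w\circ\varphi_t)J_t$. Since $\varphi_t$ maps $\Omega$ diffeomorphically onto itself, $T_t$ preserves both the integral and the $L^1$ norm of every $w\in L^1(\Omega)$.

The field $-\nabla f$ has divergence $\Delta f$, so Liouville's formula reads $\partial_tJ_t=((\Delta f)\circ\varphi_t)J_t$. Hence, pointwise on $\Omega$,

$$
\partial_tT_tv=T_tw,\qquad\text{where } w=v\,\Delta f-\langle\nabla f,\nabla v\rangle\in L^1(\Omega).
$$

Since $\|T_tw\|_{L^1}=\|w\|_{L^1}$, Fubini's theorem applies and gives

$$
0=\int_\Omega(T_1v-v)=\int_0^1\!\Big(\int_\Omega T_tw\Big)\,dt=\int_\Omega w. \qquad\blacksquare
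$$

As $\Omega$ has finite area, (1) holds for all smooth $v\in H^1(\Omega)$, and by density for all $v\in H^1(\Omega)$. Also $f|_\Omega\not\equiv0$, because $f$ has only finitely many critical points. **This proves (a).**

Now let $u\in H^1(\Omega)$ be smooth. The function $v=u^2\Delta f$ and its gradient are integrable, so (1) and the Cauchy–Schwarz inequality give

$$
\|u\,\Delta f\|^2=\int_\Omega\big\langle u\nabla f,\ 2(\Delta f)\nabla u+u\nabla\Delta f\big\rangle\le C\,\|u\,\nabla f\|\,\|u\|_{H^1(\Omega)}, \tag{2}
$$

where $C=2\max_M|\Delta f|+\max_M|\nabla\Delta f|$. By density, (2) holds for all $u\in H^1(\Omega)$.

### Step 2. Compactness away from the extrema

**Lemma 2.** *Every point $x\in M$ that is not an extremum has a neighbourhood $Q$ such that the restriction map $H^1(\Omega)\to L^2(\Omega\cap Q)$ is compact.*

*Proof.* Let $\Gamma$ be the union of the critical points and of the curves $W^s(r)$ and $W^u(r)$ over all saddles $r$. The orbit of a point outside $\Gamma$ runs from a maximum to a minimum, so the point lies in some Neumann domain. These domains are open and disjoint, so $\partial\Omega\subset\Gamma$.

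The set $\Gamma$ consists of finitely many orbits. Hence a small neighbourhood of $x$ meets only those whose closure contains $x$. The closure of an orbit adds only its two limits, which are critical points. So near $x$:

- if $x$ is a saddle, $\Gamma$ coincides with the two transversal curves $W^s(x)$ and $W^u(x)$;
- if $x$ is not critical, $\Gamma$ is either empty or a single smooth arc through $x$.

By the inverse function theorem, we can choose smooth coordinates centred at $x$ in which these curves lie on the axes. Let $Q=(-a,a)^2$ be a small square whose closure lies in this chart.

Each of the four open quadrants of $Q$ is connected and misses $\partial\Omega$. It is therefore either contained in $\Omega$ or disjoint from it. Thus, up to a null set, $\Omega\cap Q$ is a union of at most four open squares contained in $\Omega$. The metric on $Q$ is comparable to the Euclidean one, so Rellich's theorem on each square gives the claim. $\blacksquare$

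### Step 3. No mass concentrates at the extrema

Let $u_n\to0$ weakly in $H^1(\Omega)$, with $\|u_n\|_{H^1(\Omega)}\le1$. We must show that $\|u_n\|\to0$. Lemma 2 and a finite covering give

$$
\int_{\Omega\cap K}u_n^2\to0\qquad\text{for every compact }K\subset M\text{ containing no extremum.} \tag{3}
$$

Taking $K=\{|\nabla f|\ge\varepsilon\}$ shows that $\limsup_n\|u_n\nabla f\|\le\varepsilon$ for every $\varepsilon>0$. So $\|u_n\nabla f\|\to0$, and (2) gives $\|u_n\Delta f\|\to0$.

At each of the finitely many extrema the Hessian is definite, so $\Delta f\ne0$ there. Hence, for some $\delta>0$, the compact set $K=\{|\Delta f|\le\delta\}$ contains no extremum. Using (3) again,

$$
\|u_n\|^2\le\int_{\Omega\cap K}u_n^2+\delta^{-2}\|u_n\Delta f\|^2\longrightarrow0 .
$$

**This proves (b)** and completes the proof of the theorem. $\blacksquare$

## 4. Two complements

Neither complement is needed for the theorem.

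### Other invariant sets

Step 1 used only that $f$ is smooth and that $\Omega$ is open and invariant. So $f|_\Omega\in\mathcal D(\Delta^N_\Omega)$, with $\Delta^N_\Omega(f|_\Omega)=(\Delta f)|_\Omega$, for every smooth function $f$ on a closed Riemannian manifold of any dimension and every open set $\Omega$ invariant under its gradient flow. Inequality (2) holds in the same generality. Neither nondegeneracy nor any regularity of $\partial\Omega$ is required.

### The operator domain

The description of $\mathcal D(\Delta^N_\Omega)$ in [BCE, Proposition 4.3] imposes the Neumann condition away from the cusps, together with a limiting flux condition at each cusp. The classical fact that points on a surface have zero capacity shows that the second condition is automatic.

**Proposition 3.** *Let $\Omega$ be a Neumann domain as in §1, and let $\psi\in H^1(\Omega)$ satisfy $\Delta\psi\in L^2(\Omega)$. Then $\psi\in\mathcal D(\Delta^N_\Omega)$ if and only if every non-critical point of $\partial\Omega$ has an open neighbourhood $U\subset M$ such that*

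$$
\int_\Omega\langle\nabla\psi,\nabla v\rangle=\int_\Omega v\,\Delta\psi \tag{4}
$$

*for all $v\in H^1(\Omega)$ vanishing outside a compact subset of $U$.*

By the proof of Lemma 2, near such a point $\Omega$ consists of one or both sides of a smooth arc. So (4) is the usual weak condition $\partial_\nu\psi=0$ on each of those sides.

*Proof.* Necessity is immediate. For sufficiency, note that (4) also holds locally inside $\Omega$, by the definition of $\Delta\psi$. A partition of unity then gives (4) for all $v\in H^1(\Omega)$ that vanish near the critical points of $f$. It remains to show that such $v$ are dense.

Let $\rho$ be the distance to the finite set of critical points. Put $\chi_\varepsilon=0$ where $\rho\le\varepsilon^2$, put $\chi_\varepsilon=1$ where $\rho\ge\varepsilon$, and in between put

$$
\chi_\varepsilon=\frac{\log(\rho/\varepsilon^2)}{\log(1/\varepsilon)}.
$$

Polar coordinates give $\int_M|\nabla\chi_\varepsilon|^2=O(1/\log(1/\varepsilon))$. Hence, as $\varepsilon\to0$, we have $\chi_\varepsilon v\to v$ in $H^1(\Omega)$ for every bounded $v\in H^1(\Omega)$. Bounded functions are dense in $H^1(\Omega)$ by truncation. $\blacksquare$
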